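\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\Tm}{T_{\max}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cC}{\mathcal{C}}

\title{A short proof of boundedness for the chemotaxis system with logistic source under nonlinear Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of M.~Le's boundedness theorems for the Keller--Segel system with source $au-\mu u^2$ and boundary influx $\partial u/\partial\nu=|u|^p$. One differential inequality bounds $\int_\Omega u^q$ for some $q>n/2$. One application of Duhamel's formula, on a time interval of length proportional to $1/\sup u$, then bounds $u$. No Moser iteration, Gagliardo--Nirenberg inequality or coupled energy functional is needed. The proof covers the parabolic-elliptic and parabolic-parabolic systems and does not use convexity of the domain. In the parabolic-elliptic case with borderline damping, it extends the admissible range from $p<1+\frac1n$ to $p<\frac32$.
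\end{abstract}

\section{Introduction}\label{intro}

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth bounded domain with outer unit normal $\nu$. The subject of this note is the system
\begin{equation}\label{KS}\tag{KS}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+au-\mu u^2, & x\in\Omega,\ t>0,\\
\tau v_t=\Delta v+\alpha u-\beta v, & x\in\Omega,\ t>0,
\end{cases}
\end{equation}
with constants $a,\mu,\alpha,\beta>0$, $\chi\in\mathbb R$ and $\tau\in\{0,1\}$. We prescribe nonnegative initial data
\begin{equation}\label{data}
u(\cdot,0)=u_0\in C(\Ob),\quad u_0\not\equiv0,\qquad
\tau v(\cdot,0)=\tau v_0,\quad v_0\in W^{1,\infty}(\Omega),
\end{equation}
and, for some $p>1$, the boundary conditions
\begin{equation}\label{bc}
\frac{\partial u}{\partial\nu}=|u|^p,\qquad \frac{\partial v}{\partial\nu}=0,
\qquad x\in\partial\Omega,\ t>0.
\end{equation}
This is the Keller--Segel model \cite{KS} for cells of density $u$ that respond to a signal $v$, supplemented by logistic growth and an influx of cells through the boundary. A \emph{classical solution} on $[0,T)$ is a pair of functions in $C(\Ob\times[0,T))\cap C^{2,1}(\Ob\times(0,T))$ that satisfies these conditions pointwise.

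Without the influx, it is well known that logistic damping can prevent blow-up. For $\tau=0$, Tello and Winkler \cite{TW} proved boundedness when $\mu>\frac{n-2}{n}\chi\alpha$, and the case of equality was treated in \cite{KaS,HT,X}. For $\tau=1$, solutions are bounded if $n=2$ \cite{OTYM} or if $\mu$ is large \cite{W,YCJZ,ZLBZ}. With the influx but without chemotaxis, the exponent at which $u^p$ balances quadratic absorption is $p=\frac32$ \cite{CFQ,Q}.

Le \cite{Le1} combined the two effects. For convex $\Omega$ and data in $C^{2+\gamma}$, he obtained a unique positive bounded classical solution in each of the following cases:
\begin{enumerate}
\item $\tau=0$, and either $\mu>\frac{n-2}{n}\chi\alpha$ and $p<\frac32$, or $\mu=\frac{n-2}{n}\chi\alpha$, $n\ge3$ and $p<1+\frac1n$;
\item $\tau=1$, $n=2$ and $p<\frac32$;
\item $\tau=1$, $n=3$, $p<\frac75$ and $\mu$ large.
\end{enumerate}
The last two cases rest on an entropy estimate and on two functionals coupling $u$ with $\nabla v$. In all cases, the passage from $L^q$ to $L^\infty$ uses a lemma that raises $q$ above $n$, a trace inequality with tracked constants, and a Moser iteration. The sequel \cite{Le2} uses maximal regularity to reach $p<\frac32$ for $\tau=1$ in all dimensions. Its proof takes $\mu$ large, and it quotes the local theory and the iteration from \cite{Le1}.

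We prove the following three theorems, which contain Theorems 1.1, 1.2 and 1.3 of \cite{Le1}, respectively. The first concerns the parabolic-elliptic system.

\begin{theorem}\label{thm1}
Let $\tau=0$, $1<p<\frac32$ and $\mu\ge\frac{n-2}{n}\chi\alpha$. Then \eqref{KS}, \eqref{data}, \eqref{bc} has exactly one nonnegative classical solution on $[0,\infty)$. Both components are positive on $\Ob\times(0,\infty)$, and
\[
\sup_{t>0}\big(\|u(t)\|_{L^\infty(\Omega)}+\|v(t)\|_{W^{1,\infty}(\Omega)}\big)<\infty .
\]
\end{theorem}

The other two concern the parabolic-parabolic system.

\begin{theorem}\label{thm2}
If $\tau=1$, $n=2$ and $1<p<\frac32$, the conclusion of Theorem \ref{thm1} holds for every $\mu>0$.
\end{theorem}

\begin{theorem}\label{thm3}
If $\tau=1$, $n\ge3$ and $1<p<\frac32$, the conclusion of Theorem \ref{thm1} holds for every $\mu>\frac{n-2}{n}K|\chi|\alpha$, where $K=K(\Omega)$ is the constant of Lemma \ref{maxreg}.
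\end{theorem}

The main simplification lies in the $L^\infty$ estimate. Suppose that $u$ is bounded in $L^q$ for some $q>\frac n2$, and let $M\ge 1$ be its maximum up to a given time. Then $|\nabla v|\lesssim M^{1/2}$, so the chemotactic flux $u\nabla v$ and the boundary flux $u^p$ are both $O(M^{3/2})$. Over a time $h=\delta/M$, such fluxes change $u$ by only $O(\sqrt h\,M^{3/2})=O(\sqrt\delta\,M)$. Over the same time, the heat semigroup turns the $L^q$ bound into a pointwise bound of order $(M/\delta)^{n/2q}$. For small $\delta$ this gives $M\lesssim M^{n/2q}$, so $M$ is bounded.

\begin{remark}
Several ingredients are borrowed. The testing procedure is that of \cite{TW}, and the boundary integral is treated by the trace theorem as in \cite{Le1}. Passing through $L^{n/2}$ to a slightly larger exponent in the borderline case follows \cite{KaS,HT,X,Le1}. Exponentially weighted maximal regularity is used as in \cite{YCJZ,ZLBZ,Le2}, and the form of the threshold in Theorems \ref{thm2} and \ref{thm3} comes from \cite{ZLBZ}.

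Bounding $M$ by a sublinear power of itself through Duhamel's formula is familiar under homogeneous boundary conditions \cite[Lemma 3.2]{BBTW}. On time intervals of fixed length that argument fails here, since the influx contributes a term of order $M^p$. We repair it by letting the length depend on $M$, in the spirit of the lower bounds for blow-up rates in \cite{HY}. Our second observation is that, in the borderline case, the bounds already available below the exponent $\frac n2$ control the boundary term.
\end{remark}

No result on chemotaxis systems is quoted in the proofs. We use only classical linear theory, stated where it is needed, and maximal regularity enters only when $\tau=1$. Section \ref{local} derives a short-time estimate for the heat equation and uses it to construct the solution. Section \ref{prelim} records two auxiliary inequalities. Section \ref{apriori} gives the $L^q$ bounds, and Section \ref{global} turns them into an $L^\infty$ bound by the same short-time estimate. The theorems are deduced in Section \ref{proofs}.

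We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, $\|w\|_{H^1}^2=\|w\|_2^2+\|\nabla w\|_2^2$, and $s_\pm=\max\{\pm s,0\}$. Constants $C$ may change from line to line but never depend on time.

\section{Local well-posedness}\label{local}

Let $G(t,x,y)$ be the kernel of the Neumann heat semigroup $e^{t\Delta}$. It is nonnegative and symmetric in $x,y$, and $\int_\Omega G\,dy=1$. In particular, $e^{t\Delta}$ is a contraction on every $L^r(\Omega)$. The classical Gaussian bounds \cite{EI,Mora} state that
\begin{equation}\label{gauss}
G+\sqrt t\,|\nabla_xG|\le Ct^{-n/2}e^{-c|x-y|^2/t}\qquad(x,y\in\Ob,\ 0<t\le1),
\end{equation}
with $C,c>0$ depending only on $\Omega$. By H\"older's inequality,
\begin{equation}\label{smooth}
\|e^{t\Delta}\varphi\|_\infty+\sqrt t\,\|\nabla e^{t\Delta}\varphi\|_\infty
\le Ct^{-\frac n{2r}}\|\varphi\|_r\qquad(0<t\le1,\ 1\le r\le\infty).
\end{equation}

For $z_0\in C(\Ob)$ and bounded measurable $F,f,g$, consider the linear problem
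\begin{equation}\label{lin}
z_t=\nabla\cdot(\nabla z-F)+f\ \text{ in }\Omega,\qquad
(\nabla z-F)\cdot\nu=g\ \text{ on }\partial\Omega,\qquad z(0)=z_0 .
\end{equation}
It has a unique weak solution in $L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$. This solution is continuous on $\Ob\times[0,T]$, and for $0<h\le t\le T$ it satisfies Duhamel's formula
\[
z(t)=e^{h\Delta}z(t-h)+\int_0^h\Big(\int_\Omega(\nabla_yG\cdot F+Gf)\,dy+\int_{\partial\Omega}Gg\,dS_y\Big)ds,
\]
where $G=G(s,\cdot,y)$ and $F,f,g$ are evaluated at $(y,t-s)$. Integrating \eqref{gauss} gives $\int_\Omega|\nabla_yG|\,dy+\int_{\partial\Omega}G\,dS_y\le Cs^{-1/2}$ for $s\le1$. Hence, for $0<h\le\min\{t,1\}$,
\begin{equation}\label{key}
\|z(t)-e^{h\Delta}z(t-h)\|_\infty\le C\sqrt h\,\big(\sup|F|+\sup|g|\big)+h\sup|f| ,
\end{equation}
where the suprema are taken over times up to $t$.

For a given continuous $u$, the solution of the second equation in \eqref{KS}, with its initial and boundary conditions, is
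\begin{equation}\label{V}
V[u](t)=
\begin{cases}
\alpha\int_0^\infty e^{-\beta s}e^{s\Delta}u(t)\,ds,&\tau=0,\\[1mm]
e^{-\beta t}e^{t\Delta}v_0+\alpha\int_0^te^{-\beta s}e^{s\Delta}u(t-s)\,ds,&\tau=1.
\end{cases}
\end{equation}
For $n<r\le\infty$ it satisfies
\begin{equation}\label{gradv}
\|V[u](t)\|_{W^{1,\infty}}\le C\Big(\tau\|v_0\|_{W^{1,\infty}}+\sup_{s\le t}\|u(s)\|_r\Big).
\end{equation}
Indeed, by \eqref{smooth} the norm of $e^{s\Delta}\colon L^r\to W^{1,\infty}$ is at most $C\min\{s,1\}^{-\frac12-\frac n{2r}}$, which is integrable against $e^{-\beta s}$. This also bounds the term with $v_0$ for $t\ge1$. For $t<1$, apply \eqref{gauss} to $\nabla e^{t\Delta}v_0(x)=\int_\Omega\nabla_xG\,(v_0(y)-v_0(x))\,dy$.

Finally, we recall the linear H\"older and Schauder theory. Let $\cC^{k+\theta}$ denote the parabolic H\"older class $C_{\rm loc}^{k+\theta,(k+\theta)/2}(\Ob\times(0,T])$, where $0<\theta<1$.

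\begin{lemma}[{\cite[Chapters III--IV]{LSU}, \cite[Chapters IV--VI]{Lb}, \cite{Lb87}}]\label{schauder}
The solution of \eqref{lin} has the following properties.
\begin{itemize}
\item[(a)] $z\in\cC^\theta$ for some $\theta$.
\item[(b)] If $F,g\in\cC^\theta$, then $z\in\cC^{1+\theta}$.
\item[(c)] If $F=0$, $f\in\cC^\theta$ and $g\in\cC^{1+\theta}$, then $z\in\cC^{2+\theta}$.
\end{itemize}
If $z_0\in C^{2+\theta}(\Ob)$ satisfies the boundary condition at $t=0$, these statements also hold for the H\"older classes on $\Ob\times[0,T]$.
\end{lemma}

\begin{theorem}\label{loc}
For every $p>1$, problem \eqref{KS}, \eqref{data}, \eqref{bc} has a unique nonnegative classical solution on a maximal interval $[0,\Tm)$. Both components are positive on $\Ob\times(0,\Tm)$. If $u$ is bounded, then $\Tm=\infty$.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $T\le1$, and let $B$ be the closed ball of radius $\|u_0\|_\infty+1$ about $0$ in $C(\Ob\times[0,T])$. For $u\in B$, let $\Phi(u)$ solve \eqref{lin} with $z_0=u_0$ and
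\begin{equation}\label{Ffg}
F=\chi u_+\nabla V[u],\qquad f=au_+-\mu u_+^2,\qquad g=u_+^p .
\end{equation}
Apply \eqref{gradv} with $r=\infty$ to $V[u]$ and to differences $V[u_1]-V[u_2]$, in which $v_0$ cancels. It shows that $F,f,g$ are bounded Lipschitz functions of $u\in B$ in the supremum norm, uniformly in $T$. By \eqref{key} with $h=t$, the map $\Phi$ is a contraction of $B$ into itself once $T$ is small, depending on the data only through upper bounds for $\|u_0\|_\infty$ and $\tau\|v_0\|_{W^{1,\infty}}$. Let $u$ be its fixed point and $v=V[u]$. When \eqref{lin} is tested with $u_-$, the terms containing $F,f,g$ vanish. Thus $\frac d{dt}\|u_-\|_2^2\le0$, so $u\ge0$.

\emph{Regularity.} By (a), $u\in\cC^\theta$, and we may assume $\theta\le p-1$. After halving $\theta$ we also have $v,\nabla v,D^2v\in\cC^\theta$. This follows from (c) if $\tau=1$. If $\tau=0$, it follows from the elliptic Schauder estimate \cite[Section 6.7]{GT} applied to $v(t)$ and $v(t)-v(s)$. Now (b) gives $u\in\cC^{1+\theta}$, so that $g\in\cC^{1+\theta}$ and $\nabla\cdot F\in\cC^\theta$. Since $F\cdot\nu=0$, we may move $-\nabla\cdot F$ into $f$ for positive times, and (c) gives $u\in\cC^{2+\theta}$. Hence $(u,v)$ is classical; for $\tau=0$, note that $v_t=V[u_t]$.

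\emph{Uniqueness and continuation.} Every nonnegative classical solution satisfies $v=V[u]$ and Duhamel's formula, first for $h<t$ and then, by continuity, for $h=t$. For small $T$ it is therefore the fixed point of $\Phi$ in $B$. Restarting at later times gives uniqueness and a maximal solution. If $u$ is bounded, then by \eqref{gradv} we can restart with a fixed time step, so $\Tm=\infty$.

\emph{Positivity.} For $t>0$, $u$ solves a linear parabolic equation with continuous coefficients, and $u(t)\not\equiv0$ for small $t$. Since $\partial u/\partial\nu\ge0$, the strong maximum principle and Hopf's lemma give $u>0$ on $\Ob\times(0,\Tm)$. Then $v>0$ by \eqref{V}.
\end{proof}

\begin{remark}
If $u_0,v_0\in C^{2+\gamma}(\Ob)$ satisfy \eqref{bc}, the regularity argument applies up to $t=0$, by the last sentence of Lemma \ref{schauder}. So for smooth compatible data the solution is $C^{2,1}$ on $\Ob\times[0,\Tm)$, as in \cite{Le1}.
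\end{remark}

\section{Preliminaries}\label{prelim}

The first lemma converts the influx into an interior growth rate of order $u^{2p-2}$. This rate is sublinear exactly when $p<\frac32$.

\begin{lemma}\label{trace}
Let $p,q>1$ and $\varepsilon>0$. There is $C=C(\Omega,p,q,\varepsilon)$ such that, for every positive $u\in C^1(\Ob)$ and $w=u^{q/2}$,
\[
\int_{\partial\Omega}u^{q+p-1}\le\varepsilon\|w\|_{H^1}^2+C\int_\Omega u^{2p-2}u^q .
\]
\end{lemma}

\begin{proof}
We have $u^{q+p-1}=u^{p-1}w^2$ and $\nabla u^{q+p-1}=\frac{2(q+p-1)}q\,u^{p-1}w\nabla w$. The trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ therefore bounds the left side by $C\int_\Omega u^{p-1}w\,(w+|\nabla w|)$. Now apply Young's inequality.
\end{proof}

The second lemma is maximal regularity for the heat equation. It is not used for Theorem \ref{thm1}.

\begin{lemma}\label{maxreg}
There is $K=K(\Omega)$ such that, for all $r\in[2,n+1]$, $T>0$ and $f\in L^r(\Omega\times(0,T))$, the function $z(t)=\int_0^te^{(t-s)\Delta}f(s)\,ds$ satisfies
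\[
\|\Delta z\|_{L^r(\Omega\times(0,T))}\le K\|f\|_{L^r(\Omega\times(0,T))}.
\]
\end{lemma}

\begin{proof}
For each fixed $r\in(1,\infty)$ this is classical; see \cite{Lam}. The constant does not depend on $T$, because $\Delta z$ involves only the mean-zero part of $f$, on which $e^{t\Delta}$ decays exponentially. Riesz--Thorin interpolation between $r=2$ and $r=n+1$ gives one constant for the whole range.
\end{proof}

\section{A priori estimates}\label{apriori}

Let $(u,v)$ be the solution of Theorem \ref{loc}, and fix $t_0\in(0,\Tm)$. Since $u$ is bounded on $\Ob\times[0,t_0]$, it suffices to estimate it for $t\ge t_0$. Put
\[
\kappa=\begin{cases}\chi_+\alpha,&\tau=0,\\ K|\chi|\alpha,&\tau=1,\end{cases}
\qquad\quad \sigma_q=\frac{q-1}q\,\kappa-\mu,\qquad\quad d_q=\frac{q-1}{q^2}.
\]

Let $q>1$ and $w=u^{q/2}$. Testing the first equation of \eqref{KS} with $u^{q-1}$ gives
\[
\frac1q\frac d{dt}\int_\Omega u^q+4d_q\int_\Omega|\nabla w|^2
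=-\frac{q-1}q\chi\int_\Omega u^q\Delta v+\int_\Omega(a-\mu u)u^q+\int_{\partial\Omega}u^{q+p-1}.
\]
Add $4d_q\int_\Omega u^q$ to both sides and use Lemma \ref{trace} with $\varepsilon=d_q$. With a constant $A=A(\Omega,a,p,q)$, we obtain
\begin{equation}\label{energy}
\frac1q\frac d{dt}\int_\Omega u^q+3d_q\|w\|_{H^1}^2
\le-\frac{q-1}q\chi\int_\Omega u^q\Delta v+\int_\Omega\big(A+Au^{2p-2}-\mu u\big)u^q .
\end{equation}
Both lemmas of this section are consequences of this inequality.

\begin{lemma}\label{sub}
If $1<p<\frac32$, $1<q\le n$ and $\sigma_q<0$, then $\sup_{t<\Tm}\|u(t)\|_q<\infty$.
\end{lemma}

\begin{proof}
\emph{The case $\tau=0$.} We claim that $-\chi\int_\Omega u^q\Delta v\le\kappa\int_\Omega u^{q+1}$. For $\chi\ge0$ this follows from $-\Delta v\le\alpha u$. For $\chi<0$, put $\bar v=\beta v/\alpha$. Then $-\Delta v=\alpha(u-\bar v)$ has the sign of $u^q-\bar v^q$, so
\[
-\int_\Omega u^q\Delta v\ge-\int_\Omega\bar v^q\Delta v=\int_\Omega\nabla\bar v^q\cdot\nabla v\ge0,
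\]
which proves the claim. Hence, for every $q>1$ and whatever the sign of $\sigma_q$,
\begin{equation}\label{energy0}
\frac1q\frac d{dt}\int_\Omega u^q+3d_q\|w\|_{H^1}^2\le\int_\Omega\big(A+Au^{2p-2}+\sigma_qu\big)u^q .
\end{equation}
If $\sigma_q<0$, the integrand on the right is bounded above by a constant, because $2p-2<1$. Since $\|w\|_{H^1}^2\ge\int_\Omega u^q$, the bound follows.

\emph{The case $\tau=1$.} For $t\ge t_0$, write
\[
v(t)=e^{-\beta(t-t_0)}e^{(t-t_0)\Delta}v(t_0)+\alpha e^{-\beta t}z(t),
\qquad z(t)=\int_{t_0}^te^{(t-s)\Delta}e^{\beta s}u(s)\,ds .
\]
As $v(t_0)\in C^2(\Ob)$ has zero normal derivative, $\Delta$ commutes with the semigroup in the first term. Thus $|\Delta v|\le\|\Delta v(t_0)\|_\infty+\alpha e^{-\beta t}|\Delta z|$. With $\lambda=\beta(q+1)$, H\"older's inequality and Lemma \ref{maxreg} with $r=q+1$ give
\[
\int_{t_0}^te^{\lambda s}\int_\Omega u^qe^{-\beta s}|\Delta z|
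=\int_{t_0}^t\int_\Omega(e^{\beta s}u)^q|\Delta z|
\le K\int_{t_0}^te^{\lambda s}\int_\Omega u^{q+1}.
\]
Multiply \eqref{energy} by $e^{\lambda t}$ and integrate. With $A'=A+\lambda/q+|\chi|\,\|\Delta v(t_0)\|_\infty$, we find
\begin{equation}\label{energy1}
\frac{e^{\lambda t}}q\|u(t)\|_q^q-\frac{e^{\lambda t_0}}q\|u(t_0)\|_q^q
\le\int_{t_0}^te^{\lambda s}\int_\Omega\big(A'+Au^{2p-2}+\sigma_qu\big)u^q .
\end{equation}
The inner integrand is again bounded above, so the right side is at most $Ce^{\lambda t}$.
\end{proof}

\begin{lemma}\label{border}
If $\tau=0$, $n\ge3$, $1<p<\frac32$ and $\mu=\frac{n-2}n\chi\alpha$, then $\sup_{t<\Tm}\|u(t)\|_q<\infty$ for some $q>\frac n2$.
\end{lemma}

\begin{proof}
Here $\kappa=\chi\alpha>0$ and $\sigma_q=\kappa(\frac2n-\frac1q)$. Fix $\rho$ with $\max\{2p-2,\frac2n\}<\rho<1$. Lemma \ref{sub} applies to the exponent $\frac{\rho n}2\in(1,\frac n2)$, so $L:=\sup_t\|u^\rho\|_{n/2}$ is finite. By the H\"older and Sobolev inequalities, there is $S=S(\Omega)$ such that
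\begin{equation}\label{HS}
\int_\Omega b\,w^2\le\|b\|_{n/2}\|w\|_{2n/(n-2)}^2\le S\|b\|_{n/2}\|w\|_{H^1}^2
\qquad\text{for all }b\in L^{n/2}(\Omega).
\end{equation}
Let $q\ge\frac n2$. Since $\rho>2p-2$, we have pointwise
\[
(A+Au^{2p-2})u^q\le\frac{d_q}{SL}\,u^\rho w^2+C_q .
\]
Insert this in \eqref{energy0}, and use \eqref{HS} with $b=u^\rho$ and with $b=u$. The result is
\begin{equation}\label{crit}
\frac1q\frac d{dt}\int_\Omega u^q+\big(2d_q-S\sigma_q\|u\|_{n/2}\big)\|w\|_{H^1}^2\le C_q|\Omega| .
\end{equation}
For $q=\frac n2$ we have $\sigma_q=0$, so \eqref{crit} shows that $\sup_t\|u\|_{n/2}<\infty$. As $q\downarrow\frac n2$, we have $\sigma_q\to0$ and $d_q\to d_{n/2}>0$. Hence there is $q>\frac n2$ for which the coefficient of $\|w\|_{H^1}^2$ is at least $d_q$ at all times. For this $q$, \eqref{crit} bounds $\int_\Omega u^q$.
\end{proof}

\section{Global boundedness}\label{global}

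We now pass from $L^q$ to $L^\infty$ in one step. The argument is the same for both values of $\tau$.

\begin{theorem}\label{criterion}
Let $1<p\le\frac32$, and suppose that $N:=\sup_{t<\Tm}\|u(t)\|_q$ is finite for some $q>\frac n2$. Then $\Tm=\infty$ and $\sup_{t>0}(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}})<\infty$.
\end{theorem}

\begin{proof}
Fix $T<\Tm$ and put $M=1+\max_{\Ob\times[0,T]}u$. All constants below are independent of $T$ and $M$. On $[0,T]$ we have $\|u\|_{2q}\le(NM)^{1/2}$. Since $2q>n$, \eqref{gradv} gives $|\nabla v|\le CM^{1/2}$. The functions in \eqref{Ffg} therefore satisfy
\[
\sup|F|+\sup|g|\le CM^{3/2},\qquad\sup|f|\le CM^2 .
\]
For $t\in(0,T]$ and $\delta\in(0,1)$, apply \eqref{key} with $h=\min\{t,\delta/M\}$. This gives
\[
\|u(t)\|_\infty\le\|e^{h\Delta}u(t-h)\|_\infty+C_1(\sqrt\delta+\delta)M,
\]
with $C_1$ independent of $\delta$. Fix $\delta$ so that $C_1(\sqrt\delta+\delta)\le\frac12$. If $h=t$, the first term on the right is at most $\|u_0\|_\infty$. If $h=\delta/M$, it is at most $CN(M/\delta)^{n/2q}$ by \eqref{smooth}. Taking the supremum over $t$, we get
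\[
M\le1+\|u_0\|_\infty+CM^{\frac n{2q}}+\frac M2 .
\]
Since $\frac n{2q}<1$, this bounds $M$ independently of $T$. Theorem \ref{loc} now gives $\Tm=\infty$, and \eqref{gradv} bounds $v$.
\end{proof}

\section{Proof of main theorems}\label{proofs}

\begin{proof}[Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}]
By Theorems \ref{loc} and \ref{criterion}, it suffices to bound $u$ in $L^q(\Omega)$ for one $q>\frac n2$.

If $\tau=0$ and $\mu=\frac{n-2}n\chi\alpha$, then $n\ge3$ because $\mu>0$, and Lemma \ref{border} gives the bound.

In every other case, the hypotheses together with $\mu>0$ say that $\mu>\frac{n-2}n\kappa$, that is, $\sigma_{n/2}<0$. By continuity, $\sigma_q<0$ for some $q\in(\frac n2,n]$, and Lemma \ref{sub} gives the bound.
\end{proof}

\begin{remark}
The conclusion also holds at $p=\frac32$, for both values of $\tau$ and every $n\ge2$, provided that $\mu>\frac{n-1}n\kappa+A(\Omega,a,\frac32,n)$. Indeed, then $A+\sigma_n<0$, so for $q=n$ the integrands over $\Omega$ on the right of \eqref{energy0} and \eqref{energy1} are still bounded above. Thus $u$ is bounded in $L^n(\Omega)$, and Theorem \ref{criterion} applies.
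\end{remark}

\end{document}
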